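# A short proof of generic uniqueness for FROG measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendory, Edidin and Eldar showed that a generic $B$-bandlimited signal is determined, up to trivial ambiguities, by $3B$ samples of its FROG trace, or by $2B$ samples and its power spectrum. We prove both statements by one short argument. The low frequencies leave finitely many candidates for all Fourier coefficients but the last. Letting the last coefficient vary then eliminates every false candidate. The proof also weakens the hypotheses. In particular, when the power spectrum is known, only the zero delay is needed.

## 1. Known results and what is new

Let $x\in\mathbb C^N$, with indices modulo $N$, and let $\hat x_k=\sum_t x_te^{-2\pi ikt/N}$. Fix a positive integer $L$. The *FROG trace* of $x$ is

$$
Y_{k,m}=\Big|\sum_{t=0}^{N-1}x_t\,x_{t+mL}\,e^{-2\pi ikt/N}\Big|^2,\qquad k\in\mathbb Z/N\mathbb Z,\quad 0\le m<N/L .
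$$

We call $m$ the *delay*. The *power spectrum* of $x$ is $(|\hat x_k|^2)_k$.

Fix a band $\{s,\dots,s+B-1\}$ with $B\le N/2$, and put $n=B-1$. We consider signals whose Fourier transform is supported in this band. (Section 3 treats an unknown band position.) We identify such a signal with

$$a=(a_0,\dots,a_n)\in\mathbb C^{B},\qquad a_j=\hat x_{s+j}.$$

The *trivial ambiguities* are global phase, continuous translation and conjugate reflection. Accordingly, write $b\sim a$ if

$$b=(\lambda\mu^ja_j)_j\quad\text{or}\quad b=(\lambda\mu^j\overline{a_j})_j\qquad\text{for some }|\lambda|=|\mu|=1 .$$

A set of measurements *determines* $a$ if every $b\in\mathbb C^B$ with the same measurements satisfies $b\sim a$. A statement holds for *generic* $a$ if it holds outside the zero set of a nonzero polynomial in the real and imaginary parts of $a$.

### Previous work

Bendory, Sidorenko and Eldar [2] proved generic uniqueness from the full trace with $L=1$, together with the power spectrum. The best result I know of is the following; see also the survey [3].

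**Theorem A** (Bendory, Edidin and Eldar [1, Theorem 2.3]). *Let $B\le N/2$ and let $L$ divide $N$. If $N/L\ge4$, a generic $B$-bandlimited signal is determined by $3B$ FROG measurements. If $N/L\ge 3$ and the power spectrum is known, then $2B$ FROG measurements suffice.*

The proof in [1] recovers the coefficients one at a time, locating each $a_k$ with $k\ge4$ as the common point of three circles. It has two difficult parts.

* At every step it needs three circles with non-collinear centres.
* It must exclude a spurious value of $a_3$. This is done by eliminating variables and showing that the resulting polynomial is nonzero, through an explicit trigonometric coefficient and cases depending on $N/L$ [1, §4.4].

Li, Ma and Han [4] extend the same recursion to analytic signals of even length. I know of no different proof of Theorem A.

### The result

Put $\omega=e^{2\pi iL/N}$. Let $m_k=1$ if $\omega^k\ne-1$, and $m_k=2$ otherwise.

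**Theorem 1.** *Let $B\le N/2$. A generic signal in the band is determined by the $2B-1$ zero-delay measurements*

$$Y_{2s+k,\,0}\qquad(0\le k\le 2B-2),$$

*together with either one of the following:*

* **(i)** *the measurements $Y_{2s+k,\,m_k}$ for $2\le k\le B-2$, provided $N/L>2$;*
* **(ii)** *the power spectrum values $|\hat x_{s+k}|^2$ for $2\le k\le B-2$.*

Case (i) uses $2B-1+\max(B-3,0)<3B$ FROG measurements, taken from at most three delays. Case (ii) uses $2B-1$ FROG measurements. So **Theorem 1 contains both parts of Theorem A**. It also shows that the power spectrum is unnecessary when $N/L=3$, that a single delay suffices when the power spectrum is known, and that $L$ need not divide $N$.

The main contribution is the proof, which avoids both difficult parts of [1]. It never has to choose between the two intersection points of two circles, and $a_3$ plays no special role. Avoiding the third circle matters when $N/L=4$. There, for odd $k$, formula (1) below gives $Y_{2s+k,2}=0$ and $Y_{2s+k,1}=Y_{2s+k,3}$, so that frequency supplies only two circles.

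From [1] I take formula (1), the normalization of the first two coefficients, and the idea of reading measurements as circles and subtracting their equations. Everything needed is proved below, apart from the Tarski–Seidenberg theorem. That theorem is used only in the last paragraph of the proof, to pass from "almost every" to "generic".

## 2. Proof of Theorem 1

### Step 0. The measurements in coordinates

Set $a_j=0$ for $j\notin\{0,\dots,n\}$. For $|\zeta|=1$ put

$$c_k(a,\zeta)=\sum_j\zeta^ja_ja_{k-j},\qquad c_k(a)=c_k(a,1).$$

The modulus $|c_k(a,\zeta)|$ is invariant under $\sim$. Indeed, the substitution $a_j\mapsto\lambda\mu^ja_j$ multiplies $c_k(a,\zeta)$ by $\lambda^2\mu^k$, and $c_k(\bar a,\zeta)=\zeta^k\,\overline{c_k(a,\zeta)}$.

By Fourier inversion,

$$x_t\,x_{t+mL}=\frac{\omega^{sm}}{N^2}\sum_{k=0}^{2n}c_k(a,\omega^m)\,e^{2\pi i(2s+k)t/N}.$$

These frequencies are distinct modulo $N$, since $2n<N$. Hence

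$$N^2\,Y_{2s+k,\,m}=|c_k(a,\omega^m)|^2\qquad(0\le k\le 2n).\tag{1}$$

For $2\le k\le n-1$, write $\zeta=\omega^{m_k}$ and define

$$d_k(a)=\frac{2\,c_k(a,\zeta)}{1+\zeta^k}\ \text{ in case (i)},\qquad\quad d_k(a)=2a_0a_k\ \text{ in case (ii)}.$$

In case (i) we have $\zeta^k\neq-1$ by the choice of $m_k$, and $\zeta\ne1$ because $N/L>2$. Apart from the invariance of $|d_k|$ under $\sim$, we need only one property of $d_k$.

> **(P)** The polynomials $c_k$ and $d_k$ are distinct, and each has the form $2a_0a_k+(\text{a polynomial in }a_1,\dots,a_{k-1})$.

Only distinctness in case (i) needs checking. There

$$(1+\zeta^k)(c_k-d_k)=\sum_{j=1}^{k-1}(1-\zeta^j)(1-\zeta^{k-j})\,a_ja_{k-j}.$$

The terms $j$ and $k-j$ are equal, so they cannot cancel. If $\zeta^{k-1}\ne1$, the term $j=1$ is nonzero. Otherwise $k\ge3$ and $\zeta=\zeta^k\ne\pm1$, so the term $j=2$ has the nonzero coefficient $(1-\zeta^2)(1-\zeta^{-1})$.

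From now on the two cases are identical. Call $b$ a *twin* of $a$ if

$$|c_k(b)|=|c_k(a)|\quad(0\le k\le 2n),\qquad |d_k(b)|=|d_k(a)|\quad(2\le k\le n-1).$$

By (1) and $c_0=a_0^2$, signals with the same measurements are twins. We show that every twin of a generic $a$ is equivalent to $a$.

Let $a_0\ne0$. Since $c_0=a_0^2$ and $c_1=2a_0a_1$, a twin has $|b_0|=|a_0|$ and $|b_1|=|a_1|$. It is therefore equivalent to a *normalized* twin, meaning one with $b_0=a_0$ and $b_1=a_1$. This settles $n\le1$.

If $n=2$ and $a_0a_1\neq0$, we may use $\sim$ to assume $a_0,a_1>0$. A normalized twin has $|b_2|=|a_2|$ and $|2a_0b_2+a_1^2|=|2a_0a_2+a_1^2|$. Thus $\operatorname{Re}b_2=\operatorname{Re}a_2$, and $b$ is $a$ or $\bar a$. So assume $n\ge3$.

### Step 1. Separate the last coefficient

Write $a=(p,z)$ and $b=(q,w)$, with *heads* $p,q\in\mathbb C^n$ indexed by $0,\dots,n-1$, and with $z,w\in\mathbb C$. For $k<n$, the values $c_k$ and $d_k$ depend only on the head. The remaining $c_k$ are

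$$c_{2n}(p,z)=z^2,\qquad c_{n+j}(p,z)=2p_jz+e_j(p)\quad(0\le j\le n-1),$$

where

$$e_j(p)=\sum_{l=j+1}^{n-1}p_l\,p_{n+j-l}.$$

Note that $e_j(p)$ involves only $p_{j+1},\dots,p_{n-1}$, and that $e_{n-1}=0$.

Call $p$ *good* if:

* **(G1)** $|c_k(p)|\ne|d_k(p)|$ for $2\le k\le n-1$;
* **(G2)** $e_j(p)\ne0$ for $0\le j\le n-2$;
* **(G3)** $p_0\overline{e_0(p)}$ and $p_1\overline{e_1(p)}$ are linearly independent over $\mathbb R$. In particular, $p_0\ne0$.

Each condition asks that certain real polynomials do not vanish at $p$, and none of these polynomials is identically zero. For (G1) at a given $k$, use (P): choose $p_1,\dots,p_{k-1}$ with $c_k-d_k\ne0$, set $p_0=1$, and choose $p_k$ so that $c_k=0$. For (G2) and (G3), take $p=(i,1,\dots,1)$, for which $e_j=n-1-j$. Hence a generic $p$ is good.

### Step 2. There are finitely many candidate heads

**Lemma 2.** *Fix a good $p$. There is a finite set $Q$, independent of $z$, that contains the head of every normalized twin of every signal $(p,z)$.*

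*Proof.* Such a head $q$ has $q_0=p_0\neq 0$ and $q_1=p_1$. Suppose $q_0,\dots,q_{k-1}$ are given, where $2\le k\le n-1$. By (P), the equations

$$|c_k(q)|=|c_k(p)|,\qquad |d_k(q)|=|d_k(p)|$$

place $2p_0q_k$ on two given circles. Their radii differ by (G1), so they have at most two common points. Hence there are at most $2^{n-2}$ possible heads. ∎

### Step 3. A false head works for almost no $z$

**Lemma 3.** *Fix a good $p$ and any $q\in\mathbb C^n$ with $q_0=p_0$ and $q_1=p_1$. For all $z\in\mathbb C$ outside a set of measure zero, every twin of $(p,z)$ with head $q$ is equivalent to $(p,z)$.*

*Proof.* If $(q,w)$ is a twin of $(p,z)$, then

$$|w|^2=|z|^2,\qquad |2q_jw+e_j(q)|^2=|2p_jz+e_j(p)|^2\quad(0\le j\le n-1).\tag{2}$$

For $j=0,1$ the quadratic terms cancel, because $q_j=p_j$ and $|w|=|z|$. This leaves

$$4\operatorname{Re}\big(p_j\overline{e_j(p)}\,z\big)=4\operatorname{Re}\big(q_j\overline{e_j(q)}\,w\big)+|e_j(q)|^2-|e_j(p)|^2\qquad(j=0,1).$$

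By (G3), these two real linear equations can be solved uniquely for $z$. So $z=A(w)$, where $A:\mathbb C\to\mathbb C$ is a real-affine map depending only on $p$ and $q$.

Substituting $z=A(w)$ turns (2) into polynomial equations in $\operatorname{Re}w$ and $\operatorname{Im}w$. If one of them is not an identity, it confines $w$ to a set $W$ of measure zero. Then twins with head $q$ exist only for $z$ in the measure-zero set $A(W)$, and we are done.

Otherwise (2) holds with $z=A(w)$ for *every* $w\in\mathbb C$. In particular $|A(w)|=|w|$ for all $w$. So $A$ is a linear isometry of the plane, that is, $A(w)=\lambda w$ or $A(w)=\lambda\bar w$ with $|\lambda|=1$. Applying $A$ to every coordinate is therefore a trivial ambiguity. With $q'_j=A(q_j)$, we have

$$(q,w)\sim(q',A(w))\qquad\text{for all }w.\tag{3}$$

Equation (2) with $j=n-1$ and $w=1$ shows that $|q'_{n-1}|=|q_{n-1}|=|p_{n-1}|$. Replacing each $q'_j$ by $\mu^{n-j}q'_j$, where $|\mu|=1$, preserves (3), because it is a trivial ambiguity that fixes the last coordinate. So we may assume $q'_{n-1}=p_{n-1}$.

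Since $\sim$ preserves $|c_{n+j}|$ and $A$ is onto, (2) and (3) give

$$|2q'_jz+e_j(q')|^2=|2p_jz+e_j(p)|^2\qquad\text{for all }z\in\mathbb C.$$

Comparing the terms of degree one yields

$$q'_j\,\overline{e_j(q')}=p_j\,\overline{e_j(p)}.$$

Let $j\le n-2$, and suppose that $q'$ and $p$ agree at all indices above $j$. Then $e_j(q')=e_j(p)$, which is nonzero by (G2), so $q'_j=p_j$. By downward induction $q'=p$. Now (3) says that $(q,w)\sim(p,z)$. ∎

### Step 4. Conclusion

Let $E\subset\mathbb C^B$ be the set of signals that have an inequivalent twin. Fix a good $p$, and apply Lemma 3 to each of the finitely many heads from Lemma 2. This shows that $\{z:(p,z)\in E\}$ has measure zero. Good heads are dense, so $E$ has empty interior.

It remains to put $E$ inside the zero set of a polynomial. The Tarski–Seidenberg theorem [5, §2.2] states that a subset of $\mathbb R^d$ defined by finitely many polynomial equations and inequalities, Boolean operations, and quantifiers over real variables can also be defined without quantifiers. The set $E\subset\mathbb R^{2B}$ has such a definition: "there is a twin $b$ of $a$ for which no $\lambda,\mu$ witness $b\sim a$." Membership in $E$ therefore depends only on the signs of finitely many nonzero real polynomials $f_1,\dots,f_r$. A point of $E$ at which none of them vanishes would be an interior point of $E$. Hence $E$ lies in the zero set of the nonzero polynomial $f_1\cdots f_r$. This proves Theorem 1, and with it Theorem A. ∎

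## 3. Remark on the position of the band

As in the proof in [1], we fixed the band. This loses nothing, because the same measurements locate it as far as is possible.

For generic $x$, the $2B-1$ numbers $Y_{2s+k,0}$ are all nonzero. Suppose $x'$ has band $\{s',\dots,s'+B-1\}$ and the same measurements. Its zero-delay trace vanishes outside $\{2s',\dots,2s'+2B-2\}$. Since $2B-1<N$, this forces $2s'\equiv2s\pmod N$. So either $s'\equiv s$, or $N$ is even and $s'\equiv s+N/2$.

In the second case, the signal $((-1)^tx'_t)_t$ lies in the original band and has exactly the same FROG trace as $x'$, so Theorem 1(i) applies to it. No FROG measurement can detect this shift of the band by $N/2$. The power spectrum, when known, excludes it.
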